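# The Ihara determinant formula for measure graphs by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lenz–Pogorzelski–Schmidt determinant formula for the Ihara zeta function of a measure graph. Inclusion–exclusion over the backtracks of a closed walk yields the power series of the logarithm of the determinant directly. The only property of the groupoid that is needed is that the base point of a closed walk can be moved, and we prove this from the definitions.

## 1. Introduction

Measure graphs were introduced by Lenz, Pogorzelski and Schmidt [LPS]. They include finite graphs, periodic graphs, graphings and invariant percolation graphs. The main theorem on their zeta function $Z$ is the following; the definitions are recalled in Section 2.

**Theorem** ([LPS, Theorem 3.11]). *Let $(G,M)$ be a measure graph with degrees at most $D$, where $D\ge1$, and let $R=\frac12\big(D+\sqrt{D^2+4D}\big)$. Then*
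$$
Z(u)^{-1}=(1-u^2)^{-\chi}\,{\det}_\tau\big(I-uA+u^2Q\big)\qquad\text{for }|u|<1/R .
$$

### Known proofs

For finite graphs the formula is due to Ihara [Ih] in the regular case and to Bass [Bas] in general. Further proofs are in [ST, FZ, KS]. The combinatorial proof in [FZ] uses Lyndon words and sign-reversing involutions. For infinite graphs that need not be regular, two methods are in use.

1. **The edge operator.** One writes $Z^{-1}$ as the determinant of $I-uB$, where $B$ is the non-backtracking operator on directed edges. Block matrix identities then convert this to a determinant on vertices. This is Bass's method, extended to periodic graphs in [CM, GIL1]. It is short for finite matrices, where the rules for determinants are available. For $\det_\tau$ one must also construct a trace on an edge algebra and prove a product rule and a block-triangular rule, as in [GIL1, §3].

2. **Recursion and removal of tails.** One derives a recursion for the matrices counting non-backtracking walks, and a second recursion for closed walks with a tail. One then sums a corrected generating function, identifies its trace as a logarithmic derivative, and integrates. This is the method of Stark and Terras [ST], extended in [GIL2, Ko]. The proof in [LPS] takes this route and refers to [GIL2] for several of the computations.

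### What is new

We prove the full Theorem by one count, which gives equation (5) below. Summing (5) over $n$ gives the formula. The proof has no edge operator, recursion, tail count or differentiation, and it needs no product rule for $\det_\tau$. It uses no von Neumann algebra theory and no result of [LPS]. To our knowledge this derivation is new even for finite graphs, for which Section 3 alone is a complete proof.

The tools are classical. Inclusion–exclusion over marked occurrences of a pattern is the Goulden–Jackson cluster method [GJ], which has a cyclic version [EZ]. Bartholdi [Bar] applied inclusion–exclusion to the backtracks of walks between two fixed vertices, but obtained his zeta formula from a separate matrix argument. The Lemma in Section 4 is a form of the mass transport principle (see [AL]), proved by Connes' averaging argument [Co].

Section 5 contains two short complements that the proof does not use. One extends the formula to a larger domain, and the other reproves the continuity theorem of [LPS].

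## 2. Definitions

Let $G=(V,E)$ be a simple graph, possibly uncountable, with degrees at most $D$. Each edge occurs in $E\subset V\times V$ in both directions. Let $V^{(2)}$ be the set of pairs of vertices in the same component. We use the following parts of the definition of a measure graph in [LPS, §1].

* **Measurability.** $V$ has a σ-algebra, and $V^{(2)}$ has the induced product σ-algebra. The isomorphism type of the rooted ball of any given radius about $x$ is measurable in $x$. The adjacency matrix is measurable on $V^{(2)}$, and so is the matrix product of any two non-negative measurable functions on $V^{(2)}$.

* **Action.** A measurable groupoid $\mathcal G$, with unit space $\Omega$, range map $r$ and source map $s$, acts measurably on $G$. The graph is the disjoint union of the countable fibres $G^\omega=(V^\omega,E^\omega)$ of a measurable map $\pi:V\to\Omega$. Each $g\in\mathcal G$ acts as a graph isomorphism $G^{s(g)}\to G^{r(g)}$.

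* **Invariance.** There are a measure $m$ on $\Omega$ and a measurable family of measures $\nu^\omega$ on $r^{-1}(\omega)$ such that $\lambda=\int\nu^\omega\,dm(\omega)$ is invariant under $g\mapsto g^{-1}$. The counting measures $\eta^\omega$ on $V^\omega$ form a measurable family, and $M=\int\eta^\omega\,dm(\omega)$.

* **Averaging.** There is a measurable function $h>0$ on $V$ such that $\mu:=hM$ is a finite measure and
$$
\int h(g^{-1}x)\,d\nu^{\pi(x)}(g)=1\qquad(x\in V).\tag{1}
$$

A *closed walk* of length $n\ge1$ at $x$ is a sequence $(x_i)_{i\in\mathbb Z/n}$ with $x_0=x$ and $x_i\sim x_{i+1}$ for all $i$. It *backtracks at* $i$ if $x_{i-1}=x_{i+1}$. It is *reduced* if it backtracks at no $i\in\mathbb Z/n$. (A backtrack at $0$ is called a tail in [LPS].) Let $N_n(x)$ be the number of reduced closed walks of length $n$ at $x$, and put
$$
\overline N_n=\int N_n\,d\mu,\qquad Z(u)=\exp\sum_{n\ge1}\frac{\overline N_n}{n}u^n .
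$$

Let $A$ and $\mathrm{Deg}$ be the adjacency and degree operators, acting on each $\ell^2(V^\omega)$. They are self-adjoint and have norm at most $D$. For $T$ in the norm-closed algebra generated by $I$, $A$ and $\mathrm{Deg}$, put
$$
\tau(T)=\int T(x,x)\,d\mu(x).
$$
This is the trace of [LPS], which is defined for $T\ge0$ as $\int\operatorname{tr}(T_\omega^{1/2}hT_\omega^{1/2})\,dm(\omega)$, written in the vertex basis. Clearly $\tau$ is linear and $|\tau(T)|\le\mu(V)\|T\|$. Finally, put
$$
Q=\mathrm{Deg}-I,\qquad \chi=\tau(I)-\tfrac12\tau(\mathrm{Deg}),\qquad {\det}_\tau T=\exp\tau(\log T),
$$
where $\log T=-\sum_{k\ge1}(I-T)^k/k$ for $\|I-T\|<1$.

## 3. Proof of the Theorem

**Step 1: inclusion–exclusion.** Fix $n\ge1$. For a set $C\subseteq\mathbb Z/n$ of *cuts*, let $W_C(x)$ be the number of closed walks of length $n$ at $x$ that backtrack at every position outside $C$. Nothing is required at the cuts. The function $W_C$ is bounded and depends only on a ball about $x$, so we may put $w(C)=\int W_C\,d\mu$. By inclusion–exclusion,
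$$
\overline N_n=\sum_{C\subseteq\mathbb Z/n}(-1)^{n-|C|}\,w(C).\tag{2}
$$

**Step 2: zigzags.** A walk of length $\ell\ge1$ that backtracks at all its interior positions is a *zigzag* $x,y,x,y,\dots$ along one edge. The matrix counting zigzags of length $\ell$ by their endpoints is therefore
$$
K_\ell=\begin{cases}A&\ell\text{ odd},\\ \mathrm{Deg}&\ell\text{ even}.\end{cases}
$$
A closed walk that backtracks everywhere is a zigzag of even length. So $w(\emptyset)=\tau(\mathrm{Deg})$ for even $n$, and $w(\emptyset)=0$ for odd $n$.

The $k$-element sets $C$ containing $0$ correspond bijectively to the compositions $n=\ell_1+\dots+\ell_k$ into positive parts, the parts being the gaps between successive cuts. A walk counted by $W_C(x)$ is then any concatenation of zigzags of lengths $\ell_1,\dots,\ell_k$ that starts and ends at $x$. Hence
$$
w(C)=\tau(K_{\ell_1}\cdots K_{\ell_k}).\tag{3}
$$

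**Step 3: rotation.** We have
$$
w(C)=w(C-1).\tag{4}
$$
For a finite graph with counting measure, this follows by shifting the indices of each walk. For measure graphs it is proved in Section 4. Summing $w(C)$ over the pairs $(C,i)$ with $i\in C$ and $|C|=k$, we get from (4)
$$
k\sum_{|C|=k}w(C)=n\sum_{|C|=k,\ 0\in C}w(C).
$$
Together with (2) and (3), this gives
$$
\boxed{\ \frac{\overline N_n}{n}=\mathbf 1_{\{n\text{ even}\}}\frac{\tau(\mathrm{Deg})}{n}
+\sum_{k=1}^n\frac{(-1)^{n-k}}{k}\sum_{\ell_1+\dots+\ell_k=n}\tau(K_{\ell_1}\cdots K_{\ell_k}).\ }\tag{5}
$$

**Step 4: summation.** Let $0<u<1/(D+1)$, so that $\sum_{\ell\ge1} u^\ell\|K_\ell\|<1$. Put $\Delta(u)=I-uA+u^2Q$ and
$$
X=\sum_{\ell\ge1}(-u)^\ell K_\ell=\frac{u^2\,\mathrm{Deg}-uA}{1-u^2},
\qquad\text{so that}\qquad I+X=\frac{\Delta(u)}{1-u^2}.
$$
Multiply (5) by $u^n$ and sum over $n$. All series converge absolutely, and we obtain
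$$
\sum_{n\ge1}\frac{\overline N_n}{n}u^n
=-\tfrac12\tau(\mathrm{Deg})\log(1-u^2)+\sum_{k\ge1}\frac{(-1)^k}{k}\tau(X^k).
$$
The last sum is $-\tau(\log(I+X))$. Since $X$ is self-adjoint, the spectral theorem gives $\log(I+X)=\log\Delta(u)-\log(1-u^2)I$. Therefore
$$
\sum_{n\ge1}\frac{\overline N_n}{n}u^n=\chi\log(1-u^2)-\tau\big(\log\Delta(u)\big).\tag{6}
$$

Both sides of (6) are holomorphic on the disc $|u|<1/R$. For the left side, use $\overline N_n\le\mu(V)D^n$ and $R>D$. For the right side, use $R>1$ and
$$
\|I-\Delta(u)\|\le D|u|+D|u|^2<D/R+D/R^2=1 .
$$
By the identity theorem, (6) holds on the whole disc. Exponentiating proves the Theorem. ∎

## 4. Proof of (4) for measure graphs

This is the only place where the groupoid is used.

**Lemma.** *Let $f:E\to[0,\infty)$ be measurable, with $f(gx,gy)=f(x,y)$ whenever $(x,y)\in E^{s(g)}$. Then*
$$
\int\sum_{y\sim x}f(x,y)\,d\mu(x)=\int\sum_{x\sim y}f(x,y)\,d\mu(y).
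$$

*Proof.* For $g\in\mathcal G$ put
$$
\Phi(g)=\sum_{(x,y)\in E^{r(g)}}h(x)\,f(x,y)\,h(g^{-1}y).
$$
Since $g$ maps $E^{s(g)}$ bijectively onto $E^{r(g)}$ and preserves $f$,
$$
\Phi(g^{-1})=\sum_{(x,y)\in E^{r(g)}}h(g^{-1}x)\,f(x,y)\,h(y).
$$
Integrate each sum term by term against $\nu^\omega$, using (1), and then integrate against $m$. The results are the two sides of the claimed identity. They are equal because $\lambda$ is invariant under inversion.

To see that these integrals are defined, write $\Phi(g)=\int H(y)h(g^{-1}y)\,d\eta^{r(g)}(y)$, where $H(y)=\sum_{x\sim y}h(x)f(x,y)$. The function $H$ is measurable, being the diagonal of a matrix product. Also $h>0$, and $h\eta^\omega$ is finite for $m$-almost every $\omega$. So Tonelli's theorem for kernels shows that $\Phi$ is measurable outside a $\lambda$-null set. ∎

*Proof of (4).* We may assume $C\ne\emptyset$. For $(x,y)\in E$, let $f(x,y)$ be the number of walks counted by $W_C(x)$ that have $x_1=y$. Then $f$ is invariant under graph isomorphisms, and
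$$
\sum_{y\sim x}f(x,y)=W_C(x),\qquad\sum_{x\sim y}f(x,y)=W_{C-1}(y).
$$
So (4) follows from the Lemma once we know that $f$ is measurable.

Lift $C$ to $\mathbb Z$, and let $a\le0<b$ be consecutive cuts. Put $z_i=x$ for even $i$ and $z_i=y$ for odd $i$. The zigzag between these two cuts must be $z_a,\dots,z_b$. Thus $f(x,y)=P(z_b,z_a)$, where $P$ is the ordered product of the matrices $K_\ell$ for the remaining zigzags, and $P=I$ if there are none. Either $P$ is a power of $\mathrm{Deg}$, or it is a product of measurable matrices of the form $\mathrm{Deg}^iA\,\mathrm{Deg}^j$. In both cases $f$ is measurable on $E$. ∎

## 5. Two complements

### A larger domain

The next statement is proved for essentially regular graphs in [LPS, Corollary 4.5]. The numerical range argument that Kotani and Sunada [KS] used to locate the poles for finite graphs removes the regularity assumption.

**Proposition 1.** *Let $D\ge2$. Then $Z$ extends to a zero-free holomorphic function on*
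$$
\mathcal O=\{u\in\mathbb C:|u|<(D-1)^{-1/2}\}\setminus\{u\in\mathbb R:|u|\ge(D-1)^{-1}\}.
$$
*The determinant formula holds on $\mathcal O$, with $\log\Delta(u)$ the principal logarithm given by the holomorphic functional calculus.*

*Proof.* We have $-\mathrm{Deg}\le A\le\mathrm{Deg}\le DI$. So the numerical range of $\Delta(u)$, and hence its spectrum, lies in the compact set
$$
\{1-au+qu^2:\ a,q\in\mathbb R,\ |a|\le q+1\le D\}.
$$
For $u\in\mathcal O$ this set misses $(-\infty,0]$. Indeed, if $u$ is real, then $1-au+qu^2\ge(1-|u|)(1-q|u|)>0$. If $u$ is not real but $1-au+qu^2$ is, then $a=q(u+\bar u)$, and the value is $1-q|u|^2>0$. Thus the right side of (6) is holomorphic on the connected set $\mathcal O$, and its exponential is the required extension. ∎

### Continuity

Let $\alpha$ range over the isomorphism classes of finite connected rooted graphs with degrees at most $D$. Let $\rho(\alpha)$ be the largest distance from the root, and let $V_\alpha$ be the set of vertices whose $\rho(\alpha)$-ball has type $\alpha$. A sequence of measure graphs with degrees at most $D$ *converges weakly* if the numbers $\mu(V_\alpha)$ converge along it for every $\alpha$. A *weak limit* is a measure graph realizing all these limits.

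**Proposition 2** ([LPS, Theorem 5.7]). *Along a weakly convergent sequence, the zeta functions converge locally uniformly on $|u|<(D-1)^{-1}$. If the sequence has a weak limit, they converge to its zeta function.*

*Proof.* Let $c_n(\alpha)$ be the number of reduced closed walks of length $n$ at the root of $\alpha$ that reach distance $\rho(\alpha)$ from the root. Sorting walks by the largest distance they reach gives, in every measure graph, the finite sum
$$
\overline N_n=\sum_{\rho(\alpha)\le n}c_n(\alpha)\,\mu(V_\alpha).
$$
So each $\overline N_n$ converges, and its limit is the corresponding coefficient of any weak limit. Taking $\alpha$ to be a single vertex shows that the total masses $\mu(V)$ are bounded. Since $\overline N_n\le\mu(V)D(D-1)^{n-1}$, dominated convergence finishes the proof. ∎
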